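\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{{\bf Hyperbolic solutions to Bernoulli's problem\\ by the classical implicit function theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Henrot and Onodera proved that non-degenerate, monotone solutions of Bernoulli's free boundary problem, hyperbolic or elliptic, can be continued in a parameter within their regularity class.
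To overcome a loss of derivatives, they used a non-local parabolic flow and maximal regularity.
We give a short proof in which no derivative is lost.
One scalar unknown describes both the free boundary and the potential, and the linearization in this unknown is a compact perturbation of the Dirichlet--Neumann problem for the Laplacian.
The classical implicit function theorem then gives the result, with better dependence on the parameter and no sign condition on the variation of the data.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Given a bounded domain $\Omega\subset\R^n$ and a positive function $Q$, we call an open set $A\Subset\Omega$ a solution to Bernoulli's free boundary problem if some function $u$ satisfies
\begin{equation}
\label{bernoulli}
\left\{
\begin{aligned}
 \Delta u&=0 && \text{in } \Omega\setminus\overline{A},\\
 u&=0 && \text{on } \partial\Omega,\\
 u&=1,\quad \partial_\nu u=Q && \text{on } \partial A.
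\end{aligned}
\right.
\end{equation}
The unit normal $\nu$ points into $A$.
The survey of Flucher and Rumpf \cite{FR} describes the origins of the problem in ideal fluid flow and optimal insulation.
Two kinds of solutions are already present in the disk.

\begin{example}
\label{ex-disk}
Let $\mathbb{B}_r$ be the disk of radius $r$ about $0\in\R^2$, and let $\Omega=\mathbb{B}_1$.
Then $A=\mathbb{B}_r$ solves \eqref{bernoulli} with $u=\log|x|/\log r$ and $Q=-1/(r\log r)$.
Each constant $Q>e$ is obtained from two radii.
When $Q$ increases, the larger disk grows and the smaller one shrinks.
The first is called elliptic and the second hyperbolic.
\end{example}

Elliptic solutions are accessible by comparison arguments, as in Beurling \cite{Beu}, and by minimization, as in Alt and Caffarelli \cite{AC}.
Hyperbolic solutions are unstable, so it is natural to look for them by perturbation.
With the boundary as the unknown, however, the inverse of the linearized operator appears to lose a derivative; Hamilton \cite{Ham} used the Nash--Moser theorem for a problem of this type.
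Henrot and Onodera \cite{HO} constructed families of both kinds that stay in the regularity class of the initial solution.
They turn \eqref{bernoulli} into a non-local evolution equation, linearize that equation in turn, and prove a resolvent estimate by Fourier multipliers and localization, so that maximal regularity theory applies.

Several later works are close to ours.
Gilsbach and Onodera \cite{GO} treat Serrin's problem by a modified implicit function theorem on triplets of Banach spaces.
Cavallina \cite{Cav} continues non-degenerate solutions of variational free boundary problems by the classical theorem and the Fredholm alternative.
In his application, a two-phase Serrin problem, the initial boundary is taken in $C^{3+\alpha}$ and the family is obtained in $C^{2+\alpha}$.
Zhang and Zhu \cite{ZZ} apply the classical theorem in $C^{2+\alpha}$ to a Bernoulli problem near concentric spheres.

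\bigskip

The purpose of this paper is to prove the theorem of \cite{HO} from Schauder theory and the classical implicit function theorem alone.
We slide the graph of $u$ in $\R^{n+1}$ along a transversal vector field, horizontal over $\partial A$ and vertical over $\partial\Omega$, and take the amount $w$ of sliding as the only unknown.
The mean curvature of $\partial A$, which is responsible for the loss of derivatives, cancels from the linearized equation for $w$.

The ingredients have a history.
Near $\partial A$ our substitution is a form of the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}, and Constantin and Strauss \cite{CS} combined a hodograph transform with Fredholm theory to construct water waves.
Fall, Minlend and Weth \cite{FMW} avoid a loss of derivatives in the Schiffer problem by merging the domain and the solution into one unknown.
The function $-aw$ in Section \ref{sec-linear} is the usual shape derivative, or the good unknown of Alinhac \cite{Ali}.
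Our contribution is a global version of the substitution that works at an arbitrary solution of \eqref{bernoulli}, with exactly the regularity assumed in \cite{HO}.

\bigskip

We keep the setting of \cite{HO}.
Fix $0<\alpha<1$.
The little H\"older space $h^{k+\alpha}(\overline U)$ is the closure in $C^{k+\alpha}(\overline U)$ of the restrictions of Schwartz functions; on hypersurfaces it is defined through charts.
Let $A_0\Subset\Omega$ be a reference domain with boundary of class $h^{4+\alpha}$ and inward unit normal $\nu_0$.
Choose $\delta>0$ so that $(\zeta,r)\mapsto\zeta+r\nu_0(\zeta)$ maps $\partial A_0\times(-\delta,\delta)$ diffeomorphically onto an open set $N\Subset\Omega$.
For $\rho\in h^{3+\alpha}(\partial A_0)$ with $|\rho|<\delta$, let $A_\rho$ be the domain bounded by
\[
 \partial A_\rho=\{\zeta+\rho(\zeta)\nu_0(\zeta)\mid\zeta\in\partial A_0\}.
\]
Solutions $A$ are classified by means of the linear problem
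\begin{equation}
\label{linear}
\left\{
\begin{aligned}
 \Delta p&=0 && \text{in } \Omega\setminus\overline{A},\\
 p&=0 && \text{on } \partial\Omega,\\
 \partial_\nu p+\Big(H+\frac{\partial_\nu Q}{Q}\Big)p&=\varphi && \text{on } \partial A
\end{aligned}
\right.
\end{equation}
for $p\in h^{2+\alpha}(\overline\Omega\setminus A)$, where $H=\operatorname{div}_{\partial A}\nu$ is the mean curvature.

\begin{definition}[\cite{FR,HO}]
A solution $A$ is \emph{non-degenerate} if $\varphi=0$ in \eqref{linear} forces $p=0$.
It is \emph{elliptic} (\emph{hyperbolic}) if \eqref{linear} is solvable for $\varphi=1$ and each solution has positive (negative) integral over $\partial A$.
It is in addition \emph{monotone} if this $p$ is positive (negative) at every point of $\partial A$.
\end{definition}

\begin{theorem}
\label{main}
Assume that $\partial\Omega\in h^{2+\alpha}$ and $0<Q\in h^{3+\alpha}(\overline\Omega\times[0,\infty))$.
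Let $\rho_0\in h^{3+\alpha}(\partial A_0)$, $|\rho_0|<\delta$, be such that $A_{\rho_0}$ is a non-degenerate solution to \eqref{bernoulli} for $Q(\cdot,0)$.
Then there are $T>0$ and
\begin{equation}
\label{regularity}
 \rho\in C^1([0,T),h^{3+\alpha}(\partial A_0)),\qquad \rho(0)=\rho_0,
\end{equation}
such that, for $0\le t<T$, the set $A(t)=A_{\rho(t)}$ is a non-degenerate solution to \eqref{bernoulli} for $Q(\cdot,t)$.
Moreover:
\begin{enumerate}[(A)]
\item if $A_{\rho_0}$ is hyperbolic and monotone, so is every $A(t)$;
\item if $A_{\rho_0}$ is elliptic and monotone, so is every $A(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HO}, which assumes $\partial_tQ>0$ in case (A) and $\partial_tQ<0$ in case (B), and has $\rho\in C([0,T),h^{3+\alpha})\cap C^1([0,T),h^{2+\alpha})$ in place of \eqref{regularity}.
If $Q$ is also given for $t<0$, our proof yields the family on $(-T,T)$.
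\end{remark}

Section \ref{sec-ift} collects the standard tools and fixes the function spaces.
Section \ref{sec-linear} introduces the unknown $w$ and computes the linearization.
Theorem \ref{main} is proved in Section \ref{sec-existence}.

\section{Implicit function theorem}
\label{sec-ift}

The Fredholm alternative and the classical implicit function theorem \cite[Theorems 5.3 and 17.6]{GT} together give the following statement.

\begin{proposition}
\label{ift}
Let $\cX,\cY$ be Banach spaces, and let $F$ be a $C^1$ map from a neighborhood of $(0,0)\in\cX\times\R$ to $\cY$ with $F(0,0)=0$.
Suppose that $\partial_wF(0,0)$ is injective and is the sum of an isomorphism and a compact operator.
Then there are $T>0$ and $w\in C^1((-T,T),\cX)$ with $w(0)=0$ and $F(w(t),t)=0$.
\end{proposition}

From now on the hypotheses of Theorem \ref{main} are in force.
We write $\Gamma=\partial A_{\rho_0}$ and $D=\Omega\setminus\overline{A_{\rho_0}}$, and $u$ denotes the solution of \eqref{bernoulli} in $D$ at $t=0$.
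The closure of each component of $D$ meets $\partial\Omega$; otherwise $u\equiv1$ on that component, contrary to $Q>0$.
Put
\begin{align*}
 \cX_0&=\{w\in h^{2+\alpha}(\overline D)\mid w=0\text{ on }\partial\Omega\},
 &\cY_0&=h^{\alpha}(\overline D)\times h^{1+\alpha}(\Gamma),\\
 \cX&=\{w\in\cX_0\mid(\Delta w,\partial_\nu w)\in\cY\},
 &\cY&=h^{1+\alpha}(\overline D)\times h^{2+\alpha}(\Gamma),
\end{align*}
with $\|w\|_{\cX}=\|(\Delta w,\partial_\nu w)\|_{\cY}$.
Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $N$.

\begin{lemma}[Schauder theory]
\label{schauder}
The operator $(\Delta,\partial_\nu)$ is an isomorphism from $\cX_0$ onto $\cY_0$, and hence from $\cX$ onto $\cY$.
The map $w\mapsto\chi w$ is bounded from $\cX$ to $h^{3+\alpha}(\overline D)$.
\end{lemma}

\begin{proof}
With $C^{k+\alpha}$ in place of $h^{k+\alpha}$, this is the classical solvability and local regularity for the Laplacian with Dirichlet and Neumann conditions on disjoint closed parts of the boundary; see \cite{ADN}, \cite[Chapter 6]{GT} and \cite[Chapter 3]{Tro}.
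The passage to little H\"older spaces is the usual approximation.
Pull the problem back to a nearby $C^\infty$ open set by a diffeomorphism that is $h^{2+\alpha}$, and $h^{3+\alpha}$ away from $\partial\Omega$.
Approximate the coefficients and the data, in their respective norms, by smooth ones.
Since invertibility is an open condition, the approximate problems have unique solutions.
These are smooth and converge in $C^{2+\alpha}$ to the original solution.
For data in $\cY$, the local Schauder estimate applied to the differences gives convergence in $C^{3+\alpha}$ away from $\partial\Omega$.
\end{proof}

In particular $u\in\cX$, because $\Delta u=0$ and $\partial_\nu u=Q(\cdot,0)\in h^{2+\alpha}(\Gamma)$.
We also need a familiar fact about composition.

\begin{lemma}
\label{composition}
If $q\in h^{3+\alpha}(\R^m)$, then $\phi\mapsto q\circ\phi$ is a $C^1$ map from $h^{2+\alpha}(\Gamma,\R^m)$ to $h^{2+\alpha}(\Gamma)$, with derivative $\psi\mapsto(\nabla q\circ\phi)\cdot\psi$.
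\end{lemma}

\begin{proof}
The chain rule gives $\|f\circ\phi\|_{2+\alpha}\le C\|f\|_{2+\alpha}$ for $\phi$ in a bounded set.
For a Schwartz function $q$, the claim follows from this bound and Taylor's formula.
In general, take Schwartz functions $q_j\to q$ in $C^{3+\alpha}$.
By the same bound for $f=q_j-q$ and $f=\nabla(q_j-q)$, the maps and their derivatives converge uniformly on bounded sets.
\end{proof}

Only the values of $Q$ over $N$ will matter.
After a cut-off in $x$ and a higher-order reflection in $t$, we may therefore regard $Q$ as an element of $h^{3+\alpha}(\R^{n+1})$.

\section{Linearized problem}
\label{sec-linear}

Define the $h^{3+\alpha}$ vector field $E$ on $N$ by $E(\zeta+r\nu_0(\zeta))=\nu_0(\zeta)$.
Since $\Gamma$ is a graph over $\partial A_0$, we have $E\cdot\nabla u=Q\,E\cdot\nu>0$ on $\Gamma$.
Choose $\eta\in C_c^\infty(N)$ with $0\le\eta\le1$ and $\eta=1$ near $\Gamma$, such that $E\cdot\nabla u>0$ on $\overline D\cap\supp\eta$.
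Set
\[
 X=\eta E,\qquad a=X\cdot\nabla u+1-\eta .
\]
Then $a\in h^{2+\alpha}(\overline D)$ and $a>0$ on $\overline D$.
In geometric terms, $(X,\eta-1)$ is transversal to the graph of $u$.
For small $w\in\cX$ we move each point of the graph by $w$ times this vector:
\[
 \theta_w(x)=x+w(x)X(x),\qquad v_w=u-(1-\eta)w,\qquad u_w=v_w\circ\theta_w^{-1}.
\]
The map $\theta_w$ is the identity off $\supp\eta$.
In the coordinates $(\zeta,r)$ on $N$ it fixes $\zeta$ and sends $r$ to $r+\eta w$, whose $r$-derivative is positive for small $w$.
Thus $\theta_w$ is a diffeomorphism of $\overline D$ onto $\overline\Omega\setminus A_{\rho_w}$, where
\begin{equation}
\label{rho}
 \rho_w(\zeta)=\rho_0(\zeta)+w\big(\zeta+\rho_0(\zeta)\nu_0(\zeta)\big).
\end{equation}
By construction, $u_w=0$ on $\partial\Omega$ and $u_w=1$ on $\partial A_{\rho_w}$.
The two remaining conditions in \eqref{bernoulli} are expressed by
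\[
 F(w,t)=\Big((\Delta u_w)\circ\theta_w,\ \big(|\nabla u_w|-Q(\cdot,t)\big)\circ\theta_w\big|_\Gamma\Big).
\]
Indeed, if $F(w,t)=0$, then $u_w\le1$ by the maximum principle, so that $\partial_\nu u_w=|\nabla u_w|=Q(\cdot,t)$ on $\partial A_{\rho_w}$.
Hence $A_{\rho_w}$ is a solution for $Q(\cdot,t)$.
Clearly $F(0,0)=0$.

Let $L:\cX_0\to\cY_0$ be the operator of \eqref{linear} at $t=0$:
\[
 Lp=\Big(\Delta p,\ \partial_\nu p+\Big(H+\frac{\partial_\nu Q}{Q}\Big)p\Big).
\]

\begin{proposition}
\label{linearization}
The map $F$ has the following properties.
\begin{enumerate}[(i)]
\item It is $C^1$ from a neighborhood of $(0,0)\in\cX\times\R$ to $\cY$.
\item $\partial_wF(0,0)w=-L(aw)$.
\item $\partial_wF(0,0):\cX\to\cY$ is the sum of an isomorphism and a compact operator.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M$ be the inverse transpose of the Jacobian matrix of $\theta_w$, and put $\nabla_w=M\nabla$ and $\Delta_w=\nabla_w\cdot\nabla_w$.
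By the chain rule,
\[
 F(w,t)=\big(\Delta_wv_w,\ |\nabla_wv_w|-Q(\theta_w,t)\big).
\]
By Lemma \ref{schauder}, $wX$, $\eta w$ and $\chi v_w$ are continuous affine functions of $w\in\cX$ with values in $h^{3+\alpha}(\overline D)$.
Since inversion in a Banach algebra is smooth, $M$ is a smooth function of $w$ with values in $h^{2+\alpha}(\overline D)$.
As $M=I$ off $\supp\eta$, we have
\[
 \Delta_wv_w=(\Delta_w-\Delta)(\chi v_w)+\Delta(\eta w)-\Delta w,
\]
and each term is a smooth function of $w$ with values in $h^{1+\alpha}(\overline D)$.
On $\Gamma$, the vector $\nabla_wv_w$ depends smoothly on $w$ in $h^{2+\alpha}(\Gamma)$ and stays away from zero.
Lemma \ref{composition} now shows that the second component of $F$ is $C^1$.

(ii) A dot denotes the derivative at $(0,0)$ in the direction $(w,0)$, and repeated indices are summed.
We have $\dot M_{ij}=-\partial_i(wX_j)$, so $g=\nabla_wv_w$ satisfies
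\[
 \dot g_i=-\partial_i\big((1-\eta)w\big)-\partial_i(wX_j)\,\partial_ju=-\partial_i(aw)+wX_j\,\partial_{ij}u .
\]
For the first component $F_1=M_{ij}\partial_jg_i$ this gives
\[
 \dot F_1=\partial_i\dot g_i-\partial_i(wX_j)\,\partial_{ij}u=-\Delta(aw)+wX\cdot\nabla\Delta u=-\Delta(aw).
\]
For the second, since $\nabla u=Q\nu$ on $\Gamma$,
\begin{equation}
\label{F2}
 \dot F_2=\nu\cdot\dot g-wX\cdot\nabla Q=-\partial_\nu(aw)+wX\cdot(\nabla^2u\,\nu-\nabla Q).
\end{equation}
The last bracket is the gradient of $|\nabla u|-Q$, a function that vanishes on $\Gamma$.
It is therefore normal to $\Gamma$ and equals $(\partial_{\nu\nu}u-\partial_\nu Q)\nu$.
Moreover $\partial_{\nu\nu}u=-HQ$, because $u$ is harmonic and constant on $\Gamma$.
Since $Q\,X\cdot\nu=a$ on $\Gamma$, the last term of \eqref{F2} is $-(H+\partial_\nu Q/Q)\,aw$, which proves (ii).

(iii) Expanding the derivatives of $aw$ in $\dot F_1$ and in \eqref{F2}, we find
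\[
 -\partial_wF(0,0)w=a\,(\Delta w,\partial_\nu w)+Kw,\qquad Kw=(2\nabla a\cdot\nabla w+w\Delta a,\ bw),
\]
where $b=\partial_\nu a-X\cdot(\nabla^2u\,\nu-\nabla Q)$.
The first term is an isomorphism from $\cX$ onto $\cY$, since $a$ and $1/a$ belong to $h^{2+\alpha}(\overline D)$.
In the coefficients of $K$ the highest derivatives of $u$ drop out:
\begin{align*}
 \Delta a&=\Delta X\cdot\nabla u+2\,\partial_iX_j\,\partial_{ij}u-\Delta\eta\in h^{1+\alpha}(\overline D),\\
 b&=\partial_\nu X\cdot\nabla u+X\cdot\nabla Q\in h^{2+\alpha}(\Gamma).
\end{align*}
As $a=1$ off $\supp\eta$, it follows that $\|Kw\|_{\cY}\le C\|\chi w\|_{2+\alpha}$.
By Lemma \ref{schauder} and the compactness of $h^{3+\alpha}(\overline D)\hookrightarrow h^{2+\alpha}(\overline D)$, the operator $K$ is compact.
\end{proof}

\begin{remark}
Problem \eqref{linear} has the coefficient $H\in h^{1+\alpha}$, so it only yields $p\in h^{2+\alpha}$.
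This is the loss of derivatives in \cite{HO}.
The equation for $w=-p/a$ has the coefficient $b\in h^{2+\alpha}$ instead, and yields $w\in h^{3+\alpha}$ near $\Gamma$.
\end{remark}

\section{Existence of foliated solutions}
\label{sec-existence}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{\it Step 1: existence.}
If $\partial_wF(0,0)w=0$, then $p=aw\in\cX_0$ satisfies $Lp=0$ by Proposition \ref{linearization}(ii).
Non-degeneracy gives $p=0$, and so $w=0$.
Proposition \ref{ift} therefore provides $w\in C^1((-T,T),\cX)$ with $w(0)=0$ and $F(w(t),t)=0$.
Put $\rho(t)=\rho_{w(t)}$.
Then $A_{\rho(t)}$ solves \eqref{bernoulli} for $Q(\cdot,t)$.
By Lemma \ref{schauder}, \eqref{rho} is a continuous affine map from $\cX$ to $h^{3+\alpha}(\partial A_0)$, and \eqref{regularity} follows.

\underline{\it Step 2: persistence of the type.}
This is an openness argument, as in \cite{HO}.
Pull back the operator of \eqref{linear} for $A(t)$ and $Q(\cdot,t)$ by $\theta_{w(t)}$, and call the result $L_t:\cX_0\to\cY_0$.
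Its coefficients involve at most two derivatives of $\theta_{w(t)}$ and one derivative of $Q$.
Since $t\mapsto\theta_{w(t)}$ is continuous in $h^{3+\alpha}(\overline D)$, the map $t\mapsto L_t$ is continuous in operator norm.
The operator $L_0=L$ is injective, and it differs from the isomorphism $(\Delta,\partial_\nu):\cX_0\to\cY_0$ by a compact boundary term of order zero.
It is thus invertible, and so is $L_t$ for $0\le t<T$ after reducing $T$.
Hence $A(t)$ is non-degenerate, and the unique solution of \eqref{linear} with $\varphi=1$ has the pull-back $p_t=L_t^{-1}(0,1)$, which is continuous in $t$.
If $p_0$ is negative (positive) on the compact set $\Gamma$, so is $p_t$ for small $t$.
This proves (A) and (B).
\end{proof}

The proof is complete.
We add two remarks on the direction in which $\partial A(t)$ moves.

\begin{remark}
Differentiating $F(w(t),t)=0$ shows that $p=-aw'(0)$ solves \eqref{linear} with $\varphi=\partial_tQ(\cdot,0)$.
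If $p<0$ on $\Gamma$, then $\rho'(t)>0$ for small $t$ by \eqref{rho}.
The sets $A(t)$ then shrink, and their boundaries foliate a one-sided neighborhood of $\Gamma$.
In case (A) this happens when $\varphi$ is a positive constant, since then $p=\varphi p_0$.
In case (B) it happens whenever $\varphi<0$.
Indeed, let $m=\max_\Gamma(p/p_0)$ be attained at $x_0$.
The harmonic function $mp_0-p$ is non-negative in $D$ and vanishes at $x_0$, so $m-\varphi(x_0)=\partial_\nu(mp_0-p)(x_0)\le0$ and $m<0$.
\end{remark}

\begin{remark}
In case (A), the condition $\partial_tQ>0$ alone does not determine the sign of $p$.
In Example \ref{ex-disk} take $r<1/e$ and, for small $t$, $Q=-1/(r\log r)+t(2+x_1)$.
Separation of variables shows that $\mathbb{B}_r$ is non-degenerate, hyperbolic and monotone, and that
\[
 p=-\frac{2r\log r}{1+\log r}+\frac{1-r^2}{2}\,\frac{x_1}{r}\qquad\text{on }\partial\mathbb{B}_r .
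\]
For small $r$ this function changes sign, so the sets $A(t)$ are not nested.
The generation of a semigroup in \cite{HO} rests on $p<0$.
The proof above makes no use of this sign and covers such data as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN}
S.~Agmon, A.~Douglis and L.~Nirenberg,
Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I,
\emph{Comm. Pure Appl. Math.} {\bf 12} (1959), 623--727.

\bibitem{Ali}
S.~Alinhac,
Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels,
\emph{Comm. Partial Differential Equations} {\bf 14} (1989), 173--230.

\bibitem{AC}
H.~W.~Alt and L.~A.~Caffarelli,
Existence and regularity for a minimum problem with free boundary,
\emph{J. Reine Angew. Math.} {\bf 325} (1981), 105--144.

\bibitem{Beu}
A.~Beurling,
On free-boundary problems for the Laplace equation,
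\emph{Seminars on Analytic Functions} {\bf 1}, Institute for Advanced Study, Princeton (1957), 248--263.

\bibitem{Cav}
L.~Cavallina,
How to construct parametrized families of free boundaries near nondegenerate solutions,
arXiv:2109.12559.

\bibitem{CS}
A.~Constantin and W.~Strauss,
Exact steady periodic water waves with vorticity,
\emph{Comm. Pure Appl. Math.} {\bf 57} (2004), 481--527.

\bibitem{FMW}
M.~M.~Fall, I.~A.~Minlend and T.~Weth,
The Schiffer problem on the cylinder and on the $2$-sphere,
arXiv:2303.17036.

\bibitem{FR}
M.~Flucher and M.~Rumpf,
Bernoulli's free-boundary problem, qualitative theory and numerical approximation,
\emph{J. Reine Angew. Math.} {\bf 486} (1997), 165--204.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{GO}
A.~Gilsbach and M.~Onodera,
Linear stability estimates for Serrin's problem via a modified implicit function theorem,
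arXiv:2103.07072.

\bibitem{Ham}
R.~S.~Hamilton,
The inverse function theorem of Nash and Moser,
\emph{Bull. Amer. Math. Soc.} {\bf 7} (1982), 65--222.

\bibitem{HO}
A.~Henrot and M.~Onodera,
Hyperbolic solutions to Bernoulli's free boundary problem,
arXiv:1909.06606 (references are to the version of September 2019).

\bibitem{KN}
D.~Kinderlehrer and L.~Nirenberg,
Regularity in free boundary problems,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 4} (1977), 373--391.

\bibitem{Tro}
G.~M.~Troianiello,
\emph{Elliptic Differential Equations and Obstacle Problems},
Plenum Press, 1987.

\bibitem{ZZ}
Y.~Zhang and J.~Zhu,
Nontrivial domains for the Bernoulli's overdetermined problem with small constant vorticity,
arXiv:2610.14742.

\end{thebibliography}

\end{document}
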